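\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bD}{{\mathbb{D}}}
\newcommand{\bE}{{\mathbb{E}}}
\newcommand{\bM}{{\mathbb{M}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\bT}{{\mathbb{T}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\F}{{\mathcal{F}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cb}{\mathrm{cb}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
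\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Boundaries and the similarity problem for uniform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Up to similarity, a representation of a uniform algebra dilates to the boundary exactly when it is completely bounded. Pisier showed that the disc algebra has bounded representations without this property, and asked whether every proper uniform algebra does. We answer this question for weak-$*$ closed algebras: a weak-$*$ closed unital subalgebra of a commutative von Neumann algebra is self-adjoint if and only if all of its bounded representations are completely bounded. It follows that a uniform algebra equals $\rC(X)$ if and only if its bidual has this property. For norm-closed algebras, we show that similarity degree at most two characterizes $\rC(X)$, and we answer the question for logmodular algebras having a character outside the Choquet boundary. The general norm-closed case is left open.
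\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let $\A$ be a uniform algebra on a compact Hausdorff space $X$. We call $\A$ \emph{proper} if $\A\neq \rC(X)$. When $X$ is metrizable, Bishop proved that the peak points form the smallest boundary for $\A$ \cite{bishop}. He also showed that, for the algebra $R(K)$ generated by the rational functions on a compact planar set, this boundary detects properness: $R(K)=\rC(K)$ as soon as every point of $K$ is a peak point. The criterion does not extend to other algebras, since Cole constructed a proper uniform algebra all of whose characters are peak points \cite{cole}. The non-commutative boundaries studied by Clou\^atre and Thompson \cite{CT} cannot distinguish Cole's algebra from $\rC(X)$ either. For both algebras, a boundary must contain every point evaluation.

In Arveson's program, the boundary has a second function, which is to supply models for representations. By a \emph{representation} of $\A$ we mean a bounded unital homomorphism $\pi:\A\to B(\H)$. By theorems of Arveson \cite{arveson} and Paulsen \cite{paulsen}, $\pi$ is completely bounded if and only if it is similar to a compression of a $*$-representation of the continuous functions on the Shilov boundary. We say that $\A$ has the \emph{similarity property} if this holds for all of its representations. Averaging over the unitary group shows that $\rC(X)$ has the similarity property, with $\|\pi\|_{\cb}\leq\|\pi\|^2$. For the disc algebra, whether the property holds is Halmos's problem on polynomially bounded operators, which Pisier solved in the negative \cite{pisier1997}.

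Pisier went on to ask whether the similarity property fails for \emph{every} proper uniform algebra; see \cite{pisier1999},\cite{pisier2001}. If so, the boundary does detect properness after all, through the representations that it fails to model. The difficulty is that Pisier's example is built from the derivative of an analytic function, whereas a proper uniform algebra may have no analytic discs, no point derivations and no non-trivial Gleason parts.

Our main result settles the question for weak-$*$ closed algebras (Corollary \ref{C:dual}).

\begin{theoremx}\label{T:A}
Let $\A$ be a weak-$*$ closed unital subalgebra of a commutative von Neumann algebra. Then, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The algebra $\A$ is self-adjoint.
\item The algebra $\A$ has the similarity property.
\item Every representation of $\A$ is similar to a contractive one.
\end{enumerate}
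If they fail, then there is a contraction $f\in\A$ such that, for every $\eps>0$, some representation $\pi$ with $\|\pi\|\leq 1+\eps$ sends $f$ to an operator that is not similar to a contraction.
\end{theoremx}

The bidual $\A^{**}$, which is where peaking phenomena are detected in \cite{CT}, is always an algebra of this kind. This leads to a test for properness that applies to every uniform algebra, including Cole's (Theorem \ref{T:char}).

\begin{theoremx}\label{T:B}
For a uniform algebra $\A\subset \rC(X)$, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\A=\rC(X)$.
\item The algebra $\A^{**}$ has the similarity property.
\item The algebra $\ell^\infty(\A)$ has the similarity property.
\item There are $c>0$ and $\alpha<3$ such that $\|\pi\|_{\cb}\leq c\|\pi\|^\alpha$ for every representation $\pi$ of $\A$.
\end{enumerate}
\end{theoremx}

Condition (iv) says that the similarity degree of $\A$ is at most two. Among $\rC^*$-algebras, this condition characterizes nuclearity \cite{pisier2006}. The idea of characterizing $\rC(X)$ by a quadratic estimate is due to Pisier \cite{pisier1999}. To our knowledge, it was not known for arbitrary $\A$ and arbitrary $c$.

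For logmodular algebras we do not need to pass to the bidual. Here, an exception to Pisier's question would have to be a counterexample to the peak point conjecture (Theorem \ref{T:unique}).

\begin{theoremx}\label{T:C}
Let $\A\subset\rC(X)$ be a uniform algebra. Assume that some character has a unique representing measure on $X$, and that this measure is not a point mass. Then, $\A$ fails the similarity property. In particular, if $X$ is metrizable and $\A$ is a logmodular algebra with the similarity property, then every character of $\A$ is a peak point.
\end{theoremx}

We stress that we do not answer Pisier's question for all norm-closed algebras. The representations in Theorem \ref{T:A} are not asserted to be weak-$*$ continuous, so they may become completely bounded when restricted from $\A^{**}$ to $\A$.

Let us describe the argument and its sources. In Section \ref{S:conj}, we show that a weak-$*$ closed algebra that is not self-adjoint contains a contraction $f$ with $\dist(\ol f,\A)=1$. The approximate version of this fact goes back to Kislyakov's work on uncomplemented uniform algebras \cite{kislyakov1989},\cite{GK}. In Section \ref{S:mart}, we use Rossi's local maximum modulus principle to construct a martingale of characters passing through the level sets of $|f|$, and from it the required representation. The use of martingales, anticommuting matrices and lacunary series is taken from \cite{pisier1997}; other proofs for the disc appear in \cite{DP},\cite{kislyakov2000}. The new point is an estimate, Lemma \ref{L:derivation}, that requires no derivatives, but only that the conditional expectations be multiplicative on the algebra. Section \ref{S:norm} deals with norm-closed algebras.

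\section{Conjugates far from the algebra}\label{S:conj}

In this section, $\A$ is a closed unital subalgebra of $\rC(X)$, not necessarily separating points. We look for functions in $\A$ that imitate the coordinate function in the disc algebra. Throughout, $m$ denotes normalized Lebesgue measure on the unit circle $\bT$.

The first lemma is essentially due to Kislyakov \cite{kislyakov1989}. We include a proof.

\begin{lemma}\label{L:kis}
If $\A$ is not self-adjoint, then $\sup\{\dist(\ol f,\A):f\in\A,\ \|f\|\leq1\}=1$.
\end{lemma}
\begin{proof}
Assume that the supremum is less than some $c<1$. Fix $\sqrt c<\rho<1$, and put $\kappa=\rho^2-c$ and $L=-\log\rho$. For each contraction $f\in\A$, choose $h\in\A$ with $\|\ol f-h\|\leq c$ and put $\Phi(f)=fh$. Then, $|\Phi(f)-|f|^2|\leq c|f|$, so that
\begin{equation}\label{Eq:Phi}
|\Phi(f)|\leq 2|f| \text{ on } X \qand |1-\Phi(f)|\leq 1-\kappa \text{ on } \{|f|\geq\rho\}.
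\end{equation}
Let $a\in\A$ be such that $v=\re a$ takes its values in $[-2,-1]$. It suffices to show that $v\in\A$.

Fix $s<t<0$. We claim that there are contractions $f\in\A$ with $|f|\geq\rho$ on $\{v\geq t\}$ that are arbitrarily small on $\{v\leq s\}$. Choose $0<\eta<1$ with $(1-\eta)s/t>1+\eta$, then $n\geq2$ with $2e^{-nL/2}\leq\eta\kappa$, and put $\lambda=L/(3n)$. Given an integer $M\geq1$, let $T=M\lambda\kappa(1-\eta)/|t|$ and define
\[
f_0=e^{Ta},\qquad f_{k+1}=f_k\exp\bigl(\lambda(\kappa-\Phi(f_k^n))\bigr).
\]
Write $\ell_k=\log|f_k|$. If $f_k$ is a contraction, then \eqref{Eq:Phi} gives the following at each point of $X$:
\begin{enumerate}[{\rm (a)}]
\item $|\ell_{k+1}-\ell_k|\leq L/n$;
\item if $\ell_k\geq -L/n$, then $\ell_{k+1}\leq\ell_k$;
\item if $\ell_k\leq -L/2$, then $\lambda\kappa(1-\eta)\leq\ell_{k+1}-\ell_k\leq\lambda\kappa(1+\eta)$.
\end{enumerate}
By (a) and (b), $f_{k+1}$ is again a contraction, so the recursion is well defined. By (a) and (c), $\ell_k\geq-L$ implies $\ell_{k+1}\geq-L$.

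At a point where $v\geq t$, we have $\ell_0\geq-M\lambda\kappa(1-\eta)$. By (c), it is impossible that $\ell_k<-L$ for all $k\leq M$, whence $\ell_M\geq-L$. At a point where $v\leq s$, we have
\[
\ell_0+M\lambda\kappa(1+\eta)\leq-M\theta,\qquad\text{where }\theta=\lambda\kappa\bigl((1-\eta)s/t-(1+\eta)\bigr)>0.
\]
If $M\theta\geq L/2$, then (c) applies at every step and yields $\ell_M\leq-M\theta$. Taking $f=f_M$ with $M$ large proves the claim.

Now fix $k\geq1$ and put $\eps=(1-\kappa)^k$. For a suitable $f$ as in the claim, the element $e=1-(1-\Phi(f))^k\in\A$ satisfies
\[
\|e\|\leq1+3^k,\qquad |1-e|\leq\eps\text{ on }\{v\geq t\},\qquad |e|\leq\eps\text{ on }\{v\leq s\}.
\]
Let $e_j$ be such an element for $s=-2+(j-1)/J$ and $t=-2+j/J$, where $1\leq j\leq J$. Each value of $v$ lies in at most one of the intervals $(s,t)$, so
\[
\Bigl\|v+2-\frac1J\sum_{j=1}^Je_j\Bigr\|\leq\eps+\frac{3^k+2}{J}.
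\]
Letting $J\to\infty$ and then $k\to\infty$, we obtain $v\in\A$.
\end{proof}

By duality, Lemma \ref{L:kis} produces the sequences considered next.

\begin{lemma}\label{L:limit}
Let $f_j\in\A$ be contractions, and let $\mu_j$ be measures of norm one annihilating $\A$ such that $\int\ol{f_j}\,d\mu_j\to1$. Then, for every $\psi\in\rC(\ol\bD)$,
\[
\int\psi(f_j)\,d|\mu_j|\to\int_\bT\psi\,dm\qand\int\psi(f_j)\,d\mu_j\to\int_\bT\psi(z)z\,dm(z).
\]
\end{lemma}
\begin{proof}
Write $d\mu_j=h_j\,d|\mu_j|$ with $|h_j|=1$. Then,
\[
\int|f_j-h_j|^2\,d|\mu_j|\leq2-2\re\int\ol{f_j}\,d\mu_j\to0.
\]
Thus, any weak-$*$ cluster point $\nu$ of the distributions of $f_j$ under $|\mu_j|$ is a probability measure on $\bT$, and $\int z^k\,d\nu=\lim_j\int f_j^{k-1}\,d\mu_j=0$ for $k\geq1$. Hence $\nu=m$. This gives the first limit, and the second follows upon replacing $h_j$ by $f_j$.
\end{proof}

We now show that in the weak-$*$ closed case, the supremum in Lemma \ref{L:kis} is attained. The proof uses peak functions to glue together a sequence of almost extremal elements.

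\begin{theorem}\label{T:attain}
Let $\A$ be a weak-$*$ closed unital subalgebra of a commutative von Neumann algebra. If $\A$ is not self-adjoint, then there is $f\in\A$ with $\|f\|=\dist(\ol f,\A)=1$.
\end{theorem}
\begin{proof}
Write the von Neumann algebra as $\rC(X)$, and view normal functionals as measures on $X$. Since $\A$ is weak-$*$ closed, distances to $\A$ are computed by normal annihilating measures. Hence, Lemma \ref{L:kis} yields contractions $g_j\in\A$ and normal measures $\mu_j$ of norm one annihilating $\A$ with $\int\ol{g_j}\,d\mu_j\to1$.

Let $f\in\A$ be a contraction, let $\nu$ be a probability measure on $X$ and let $\eps>0$. We claim that there are a contraction $f'\in\A$ and a normal measure $\mu$ of norm one annihilating $\A$ such that
\begin{equation}\label{Eq:glue}
\int|f-f'|\,d\nu\leq3\eps\qand\re\int\ol{f'}\,d\mu\geq1-4\eps.
\end{equation}

Let $\chi$ map $\bD$ conformally onto the ellipse $\{w:|w|+|1-w|<1+\eps\}$, with $\chi(0)=0$ and $\chi(r)=1$ for some $0<r<1$. For $n$ large, the function $e(z)=\chi(r((1+z)/2)^n)$ in the disc algebra satisfies
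\[
e(1)=1,\qquad |e|+|1-e|\leq1+\eps,\qquad \sup_{|w|\leq1}\int_\bT|e(\zeta w)|\,dm(\zeta)\leq\eps.
\]
By the last inequality, after multiplying both $g_j$ and $\mu_j$ by a suitable $\zeta_j\in\bT$, we may assume that $\int|e(g_j)|\,d\nu\leq\eps$. Next, let $b(z)=(z-s)/(1-sz)$ with $0<s<1$. On $\bT$, the function $|b'|=zb'\ol b$ is the Poisson kernel at $s$. We may therefore fix $s$ such that $\int|1-e||b'|\,dm\leq\eps$. Put
\[
f'_j=\frac{(1-e(g_j))f+e(g_j)b(g_j)}{1+\eps}\qand\mu_j'=b'(g_j)\mu_j.
\]
Then, $f_j'$ is a contraction in $\A$, and $\mu_j'$ is a normal measure annihilating $\A$. Moreover,
\[
|f_j'-f|\leq2|e(g_j)|+\eps\qand|f_j'-b(g_j)|\leq2|1-e(g_j)|+\eps.
\]
By Lemma \ref{L:limit}, we have $\|\mu_j'\|\to1$ and $\int\ol{b(g_j)}\,d\mu_j'\to1$, while
\[
\limsup_j\int|f_j'-b(g_j)|\,d|\mu_j'|\leq3\eps.
\]
Thus, \eqref{Eq:glue} holds with $f'=f'_j$ and $\mu=\mu_j'/\|\mu_j'\|$ for $j$ large.

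Applying the claim repeatedly, we find contractions $f_k\in\A$ and normal annihilating measures $\nu_k$ of norm one such that
\[
\re\int\ol{f_k}\,d\nu_k\geq1-2^{-k}\qand\int|f_k-f_{k-1}|\,d|\nu_i|\leq2^{-k}\quad\text{for }i<k.
\]
Let $f\in\A$ be a weak-$*$ cluster point of $(f_k)$. Since $\nu_i$ is normal, $\re\int\ol f\,d\nu_i\geq1-2^{1-i}$ for every $i$. Hence $1\geq\|f\|\geq\dist(\ol f,\A)\geq1$.
\end{proof}

\section{Martingales of characters}\label{S:mart}

The goal of this section is to turn the function obtained in Theorem \ref{T:attain} into a representation. Elements of a uniform algebra $\B$ are viewed as functions on its character space $M_\B$. We use Rossi's local maximum modulus principle in the following form \cite{rossi},\cite[Section III.8]{gamelin}: if $U\subset M_\B$ is open and its closure does not meet the Shilov boundary, then $\sup_U|g|\leq\sup_{\partial U}|g|$ for every $g\in\B$.

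Given a filtration $(\F_n)$ on a probability space, we write $\bE_n$ for the conditional expectation onto $\F_n$.

\begin{lemma}\label{L:mart}
Let $\B$ be a uniform algebra on $Y$, let $f\in\B$ be unimodular on $Y$, and let $\phi\in M_\B$ satisfy $f(\phi)=0$. Let $0=r_0<r_1<\dots<r_N<1$. Then, there are a probability space with a filtration $\F_0\subset\dots\subset\F_N$, and unital contractive homomorphisms $g\mapsto g_n$ from $\B$ to $L^\infty(\F_n)$, such that
\[
\bE_{n-1}g_n=g_{n-1}\qand|f_n|=r_n.
\]
Furthermore, there is a representing measure $\nu$ for $\phi$ on $Y$ such that $\bE|g_n|\leq\int|g|\,d\nu$ for all $n$ and all $g\in\B$.
\end{lemma}
\begin{proof}
Put $Y_0=\{\phi\}$, $Y_{N+1}=Y$, and $Y_n=\{y\in M_\B:|f(y)|=r_n\}$ for $1\leq n\leq N$. We have
\begin{equation}\label{Eq:max}
\sup_{Y_{n-1}}|g|\leq\sup_{Y_n}|g|,\qquad g\in\B,\quad 1\leq n\leq N+1.
\end{equation}
This is clear for $n=N+1$, and otherwise it is Rossi's principle for $U=\{|f|<r_n\}$. In particular, each $Y_n$ is non-empty.

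We recursively define Radon probability measures $\bP_n$ on $\Omega_n=Y_0\times\dots\times Y_n$, starting from the point mass $\bP_0$. Given $\bP_{n-1}$, consider the assignment
\[
\sum_iu_i(y_0,\dots,y_{n-1})\,g^{(i)}(y_n)\longmapsto\int\sum_iu_i(y_0,\dots,y_{n-1})\,g^{(i)}(y_{n-1})\,d\bP_{n-1},
\]
where $u_i\in\rC(\Omega_{n-1})$ and $g^{(i)}\in\B$. Applying \eqref{Eq:max} for each fixed $(y_0,\dots,y_{n-1})$, we see that this is a well-defined unital contractive functional on a subspace of $\rC(\Omega_n)$. Let $\bP_n$ be a probability measure representing it. Its marginal on $\Omega_{n-1}$ is $\bP_{n-1}$.

On $(\Omega_{N+1},\bP_{N+1})$, let $\F_n$ be the $\sigma$-algebra pulled back from the Borel sets of $\Omega_n$, and put $g_n=g(y_n)$. By construction, $\bE[ug_n]=\bE[ug_{n-1}]$ for every $u\in\rC(\Omega_{n-1})$. These functions are dense in $L^1(\bP_{n-1})$, so $\bE_{n-1}g_n=g_{n-1}$. Finally, let $\nu$ be the distribution of $y_{N+1}$. Its required properties follow from $g_n=\bE_ng_{N+1}$.
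\end{proof}

Fix $N\geq1$ and put $\K=\bC^{2^N}$. Let $C_1,\dots,C_N\in B(\K)$ be the Jordan--Wigner matrices. They have real entries and satisfy $C_iC_j+C_jC_i=0$ and $C_iC_j^*+C_j^*C_i=\delta_{ij}I$. We need two standard facts:
\begin{equation}\label{Eq:CAR}
\Bigl\|\sum_na_nC_n\Bigr\|=\Bigl(\sum_n|a_n|^2\Bigr)^{1/2}\qand\Bigl\|\sum_n\gamma_nC_n\otimes C_n\Bigr\|\geq\frac12\sum_n\gamma_n
\end{equation}
for $a_n\in\bC$ and $\gamma_n\geq0$. The second is seen by testing on the unit vector $2^{-N/2}\sum_ie_i\otimes e_i$, since $C_n^*C_n$ has normalized trace $1/2$.

The following is the key estimate.

\begin{lemma}\label{L:derivation}
Let $\B$ be a uniform algebra and let $g\mapsto g_n\in L^\infty(\F_n)$, $0\leq n\leq N$, be unital contractive homomorphisms with $\bE_{n-1}g_n=g_{n-1}$. Let $\eta_n$ be $\F_n$-measurable with $|\eta_n|\leq1$, and define
\[
u(g)=\sum_{n=1}^N\bE[\eta_n(g_n-g_{n-1})]\,C_n,\qquad g\in\B.
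\]
Then, for every $\eps>0$, there are a representation $\pi$ of $\B$ with $\|\pi\|\leq1+7\eps$ and contractions $V,W$ such that $W\pi(g)V=\eps u(g)$ for all $g\in\B$.
\end{lemma}
\begin{proof}
Let $\H_0$ be the span of the $\K$-valued random variables $g_N\xi$, where $g\in\B$ and $\xi\in\K$. Let $\H$ be its closure in the $L^2$-norm, which we denote by $\|\cdot\|$. The algebra $\B$ acts contractively on $\H$ by $M_gx=g_Nx$. For $x\in\H$, write $x_n=\bE_nx$ and $d_nx=x_n-x_{n-1}$; similarly, write $d_ng=g_n-g_{n-1}$. We denote by $\xi\cdot\xi'$ the standard \emph{bilinear} form on $\K$.

Let $x,y\in\H_0$. Since the maps $g\mapsto g_n=\bE_ng_N$ are multiplicative, we have
\begin{equation}\label{Eq:mult}
(M_gx)_n=g_nx_n\qand\bE_n[\Gamma x\cdot y]=\Gamma x_n\cdot y_n
\end{equation}
for every bounded $\F_n$-measurable matrix $\Gamma$. In particular, $(d_ng)x_{n-1}=d_n(M_gx)-g_nd_nx$. Orthogonality of martingale differences then gives
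\begin{equation}\label{Eq:para}
\sum_{n=1}^N\bE\bigl[|d_ng|^2|x_{n-1}|^2\bigr]\leq4\|g\|^2\|x\|^2.
\end{equation}

Define a bounded bilinear form on $\H$ by
\[
\beta(x,y)=\sum_{n=1}^N\bE[\eta_n\,C_nd_nx\cdot y_{n-1}].
\]
Its norm may grow with $N$, but we claim that
\begin{equation}\label{Eq:comm}
|\beta(M_gx,y)-\beta(x,M_gy)|\leq7\|g\|\|x\|\|y\|.
\end{equation}
We may assume that $x,y\in\H_0$ and that $g,x,y$ have norm at most one. Put $a_n=\bE_{n-1}[\eta_nd_ng]$, so that
\begin{equation}\label{Eq:an}
|a_n|^2\leq\bE_{n-1}|d_ng|^2\leq\bE_{n-1}|g_n|^2\leq1.
\end{equation}
From $d_n(M_gx)-g_{n-1}d_nx=(d_ng)d_nx+(d_ng)x_{n-1}$, we obtain
\[
\beta(M_gx,y)-\beta(x,M_gy)=\sum_n\bE[\eta_n(d_ng)\,C_nd_nx\cdot y_{n-1}]+\sum_n\bE[a_nC_nx_{n-1}\cdot y_{n-1}].
\]
The first sum has modulus at most $2$, by the Cauchy--Schwarz inequality and \eqref{Eq:para} applied to $y$.

For the second sum, we introduce damped partial sums
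\[
\Gamma_0=0,\qquad\Gamma_n=(1-|a_n|^2)\Gamma_{n-1}+a_nC_n.
\]
The matrix $\Gamma_n$ is $\F_{n-1}$-measurable, and it is a linear combination of $C_1,\dots,C_n$. The Euclidean norm $s_n$ of its coefficients satisfies
\[
s_n^2=(1-|a_n|^2)^2s_{n-1}^2+|a_n|^2.
\]
By induction $s_n\leq1$, so $\|\Gamma_n\|\leq1$ by \eqref{Eq:CAR}. Since $a_nC_n=(\Gamma_n-\Gamma_{n-1})+|a_n|^2\Gamma_{n-1}$, the second identity in \eqref{Eq:mult} allows us to telescope:
\[
\sum_n\bE[a_nC_nx_{n-1}\cdot y_{n-1}]=\bE[\Gamma_Nx\cdot y]+\sum_n\bE\bigl[|a_n|^2\,\Gamma_{n-1}x_{n-1}\cdot y_{n-1}\bigr].
\]
The first term on the right has modulus at most $1$. By \eqref{Eq:an} and \eqref{Eq:para}, the last sum has modulus at most
\[
\sum_n\bE\bigl[|d_ng|^2|x_{n-1}||y_{n-1}|\bigr]\leq4.
\]
This proves \eqref{Eq:comm}.

Let $\H'$ be the dual Hilbert space and let $M_g'\in B(\H')$ be the transpose of $M_g$. The map $g\mapsto M_g'$ is multiplicative because $\B$ is commutative. Define $R:\H\to\H'$ by $(Rx)(y)=\beta(x,y)$, and put $\delta(g)=RM_g-M_g'R$. Then, $\delta(1)=0$ and $\delta(gh)=\delta(g)M_h+M'_g\delta(h)$, while $\|\delta\|\leq7$ by \eqref{Eq:comm}. Therefore,
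\[
\pi(g)=\begin{bmatrix}M_g'&\eps\delta(g)\\0&M_g\end{bmatrix}\in B(\H'\oplus\H)
\]
defines a representation of norm at most $1+7\eps$. For constant vectors $\xi,\xi'\in\K\subset\H$, we have $(\delta(g)\xi)(\xi')=u(g)\xi\cdot\xi'$. It remains to let $V$ be the inclusion of $\K$ in the second summand, and to let $W$ restrict functionals in the first summand to $\K$.
\end{proof}

We test these representations on the matrix polynomial
\[
p_N(z)=\sum_{n=1}^NC_nz^{2^n},
\]
which satisfies $\|p_N(z)\|\leq\sqrt N$ on $\ol\bD$ by \eqref{Eq:CAR}.

\begin{proposition}\label{P:lower}
Let $\B,Y,f,\phi$ be as in Lemma \ref{L:mart}, let $N\geq1$ and let $\eps>0$. Then, there are a representation $\pi$ of $\B$ with $\|\pi\|\leq1+7\eps$ and a representing measure $\nu$ for $\phi$ on $Y$ such that
\[
\liminf_j\|p_N(\pi(h_j))\|\geq\frac{3\eps N}{16}
\]
for every sequence $(h_j)$ of contractions in $\B$ converging to $f$ in $L^1(\nu)$.
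\end{proposition}
\begin{proof}
For $1\leq n\leq N$, put $k_n=2^n$ and $r_n=2^{-1/k_n}$. Apply Lemma \ref{L:mart}, and then Lemma \ref{L:derivation} with the unimodular functions $\eta_n=2\ol{f_n}^{\,k_n}$.

Since $|f_n|=r_n$ and $\bE f_n^k=f(\phi)^k=0$ for $k\geq1$, distinct powers of $f_n$ are orthogonal. Moreover, $\bE_{n-1}\eta_n=2\ol{f_{n-1}}^{\,k_n}$. Consequently, $\bE[\eta_n(f_n^k-f_{n-1}^k)]$ vanishes for $k\neq k_n$, while for $k=k_n$ it equals
\[
\gamma_n=2\bigl(r_n^{2k_n}-r_{n-1}^{2k_n}\bigr)\geq2\Bigl(\frac14-\frac1{16}\Bigr)=\frac38.
\]
In other words, $u(f^{k_n})=\gamma_nC_n$. We also have $\|u(g)\|\leq2N\int|g|\,d\nu$, so $u(h_j^{k_n})\to\gamma_nC_n$. Hence
\[
\|p_N(\pi(h_j))\|\geq\eps\Bigl\|\sum_nC_n\otimes u(h_j^{k_n})\Bigr\|\longrightarrow\eps\Bigl\|\sum_n\gamma_nC_n\otimes C_n\Bigr\|,
\]
and we conclude by \eqref{Eq:CAR}.
\end{proof}

This yields a criterion valid for all uniform algebras.

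\begin{theorem}\label{T:criterion}
Let $\A\subset\rC(X)$ be a uniform algebra, and let $f\in\A$ satisfy $\|f\|=\dist(\ol f,\A)=1$. Then, for every $\eps>0$, there is a representation $\pi$ of $\A$ with $\|\pi\|\leq1+\eps$ such that $\pi(f)$ is not similar to a contraction. In particular, $\pi$ is not completely bounded.
\end{theorem}
\begin{proof}
By the Hahn--Banach theorem, there is a measure $\mu$ of norm one annihilating $\A$ with $\int\ol f\,d\mu=1$. Then, $|f|=1$ on the support $Y$ of $\mu$. Let $\B$ be the closure of $\A|_Y$ in $\rC(Y)$. Since $\mu$ annihilates $\B$, the function $\ol f|_Y$ does not belong to $\B$. Thus, $f|_Y$ is not invertible in $\B$, and some character of $\B$ vanishes on it.

Apply Proposition \ref{P:lower} with $\eps/7$ in place of $\eps$ and with $h_j=f|_Y$, and compose with the restriction map. We obtain representations $\pi_N$ of $\A$ of norm at most $1+\eps$, whose direct sum $\pi$ satisfies
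\[
\|p_N(\pi(f))\|\geq\frac{3\eps}{112}N,\qquad N\geq1.
\]
If $\pi(f)$ were similar to a contraction, or if $\pi$ were completely bounded, then the left-hand side would be $O(\sqrt N)$. In the former case, this is von Neumann's inequality for matrix polynomials.
\end{proof}

We can now prove Theorem \ref{T:A}.

\begin{corollary}\label{C:dual}
Let $\A$ be a weak-$*$ closed unital subalgebra of a commutative von Neumann algebra. If $\A$ is self-adjoint, then every representation of $\A$ is similar to a $*$-representation. Otherwise, there is a contraction $f\in\A$ for which the conclusion of Theorem \ref{T:criterion} holds.
\end{corollary}
\begin{proof}
In the first case, a representation restricts to a bounded representation of the abelian unitary group of $\A$, which can be unitarized by averaging. In the second case, view $\A$ as a uniform algebra on the spectrum of $\rC^*(\A)$, and combine Theorems \ref{T:attain} and \ref{T:criterion}.
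\end{proof}

No regularity or analytic structure is needed for these results, as the next examples illustrate.

\begin{example}
Let $\Omega$ be a connected complex manifold, for instance an arbitrary planar domain. Then, $H^\infty(\Omega)$ is weak-$*$ closed in $L^\infty(\Omega)$. By Corollary \ref{C:dual}, it has the similarity property only if it consists of the constants.
\qed
\end{example}

\begin{example}
Wermer constructed a compact set $Y\subset\bT\times\bC$ whose polynomial hull projects onto $\ol\bD$ but contains no analytic disc \cite{wermer}. Let $\A$ be the closure of the polynomials in $\rC(Y)$, let $f$ be the first coordinate, and let $\phi$ be a character vanishing on $f$. For $g\in\A$, we have $\|\ol f-g\|=\|1-fg\|\geq|\phi(1-fg)|=1$. By Theorem \ref{T:criterion}, $\A$ fails the similarity property.
\qed
\end{example}

\section{Norm-closed algebras}\label{S:norm}

In this section, we examine what can be said when the supremum in Lemma \ref{L:kis} is not known to be attained.

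\subsection{Unique representing measures}

Let $\A\subset\rC(X)$ be a uniform algebra, and let $\phi$ be a character with a unique representing measure $\sigma$ on $X$. Let $H^\infty(\sigma)$ be the weak-$*$ closure of $\A$ in $L^\infty(\sigma)$. We use the following facts from abstract Hardy space theory \cite[Chapters IV--VI]{gamelin}.
\begin{enumerate}[{\rm (a)}]
\item The algebra $H^\infty(\sigma)$ is logmodular on the spectrum $Y$ of $L^\infty(\sigma)$. Integration against $\sigma$ extends $\phi$ to a character, whose only representing measure on $Y$ is the one induced by $\sigma$.
\item If $g\in H^\infty(\sigma)$ and $\log|g|$ is integrable, then $g=qh$ with $q,h\in H^\infty(\sigma)$, $|q|=1$ and $\log|\phi(h)|=\int\log|h|\,d\sigma$.
\item Every contraction in $H^\infty(\sigma)$ is the almost everywhere limit of a sequence of contractions in $\A$.
\end{enumerate}

\begin{theorem}\label{T:unique}
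If $\sigma$ is not a point mass, then $\A$ fails the similarity property.
\end{theorem}
\begin{proof}
Choose $g\in\A$ that is not $\sigma$-almost everywhere constant. A compactly supported planar measure is determined by its logarithmic potential, which is finite almost everywhere. Hence, there is $c\in\bC$ for which $\int\log|g-c|\,d\sigma$ is finite and different from $\log|\phi(g)-c|$. Write $g-c=qh$ as in (b). Then $|\phi(q)|<1$, and composing $q$ with a M\"obius map gives a unimodular $f\in H^\infty(\sigma)$ with $\phi(f)=0$.

Apply Proposition \ref{P:lower} to $\B=H^\infty(\sigma)$ with $\eps=1$. By (a), the measure $\nu$ is the one induced by $\sigma$. By (c), the contractions $h_j$ can thus be taken in $\A$. The resulting representation $\pi_N$ of $\A$ satisfies $\|\pi_N\|\leq8$ and $\|\pi_N\|_{\cb}\geq3\sqrt N/16$. The direct sum of the $\pi_N$ is bounded but not completely bounded.
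\end{proof}

For a logmodular algebra, every character has a unique representing measure. If this is a point mass, then the character lies in the Choquet boundary, and so it is a peak point when $X$ is metrizable \cite{bishop}. Theorem \ref{T:C} follows.

\subsection{Similarity degree two}

A unital operator algebra $\A$ has \emph{length at most $d$} if there is a constant $\Lambda$ such that every square matrix $F$ over $\A$ can be written as
\[
F=\alpha_0D_1\alpha_1\cdots D_d\alpha_d\qquad\text{with}\quad\prod_i\|\alpha_i\|\prod_i\|D_i\|\leq\Lambda\|F\|,
\]
where the $\alpha_i$ are rectangular scalar matrices and the $D_i$ are diagonal matrices over $\A$. We use the following theorem of Pisier \cite{pisier1999},\cite{pisier2001}: if $\alpha\geq1$ and $\|\pi\|_{\cb}\leq c\|\pi\|^\alpha$ for every representation $\pi$ of $\A$, then $\A$ has length at most $\lfloor\alpha\rfloor$.

The next lemma adapts Paley's splitting of lacunary coefficients; Hilbert space forms of that argument are due to Fournier \cite{fournier}. It does not require $f$ to be unimodular.

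\begin{lemma}\label{L:paley}
Let $\A\subset\rC(X)$ be a uniform algebra, let $f\in\A$ be a contraction and let $\mu$ be a measure of norm one annihilating $\A$. Define
\[
U(g)=\sum_{n=1}^N\Bigl(\int\ol f^{\,2^n}g\,d\mu\Bigr)C_n,\qquad g\in\A.
\]
If $F=\alpha_0D_1\alpha_1D_2\alpha_2\in\bM_k(\A)$ and all five factors are contractions, then $\|U^{(k)}(F)\|\leq2$.
\end{lemma}
\begin{proof}
Write $d\mu=h\,d|\mu|$ with $|h|=1$. Let $P$ be the projection of $L^2(|\mu|)$ onto the closure of $\A$, let $Q=I-P$, and let $M$ be multiplication by $f$. Then, $M$ is a contraction and $QMP=0$. For $n\geq1$ and $l=2^{n-1}$, put
\[
S_n=PM^lQM^l\qand T_n=QM^{*l}PM^{*l}.
\]
Since $QM^lQM^l=QM^{2l}$, every $w\in L^2(|\mu|)$ satisfies
\[
\|S_nw\|^2\leq\|QM^lw\|^2-\|QM^{2l}w\|^2.
\]
Summing over $n$, and arguing likewise with $P$ and $M^*$, we find
\begin{equation}\label{Eq:bessel}
\sum_n\|S_nw\|^2\leq\|w\|^2\qand\sum_n\|T_nw\|^2\leq\|w\|^2.
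\end{equation}
Let $x,y\in\A$ and $w=\ol{yh}$. Then $Px=x$, and $Qw=w$ because $\mu$ annihilates $\A$. Inserting $I=Q+P$, we get
\begin{equation}\label{Eq:split}
\int\ol f^{\,2^n}xy\,d\mu=\langle M^{*l}x,M^lw\rangle=\langle x,S_nw\rangle+\langle T_nx,w\rangle.
\end{equation}

Let $x_i$ and $y_j$ be the diagonal entries of $D_1$ and $D_2$, let $\alpha_1=[\alpha_{ij}]$, and put $w_j=\ol{y_jh}$. Let $\xi_j,\zeta_i\in\K$ satisfy $\sum_j|\xi_j|^2\leq1$ and $\sum_i|\zeta_i|^2\leq1$. It suffices to show that
\[
\Sigma=\sum_{i,j}\alpha_{ij}\langle U(x_iy_j)\xi_j,\zeta_i\rangle
\]
has modulus at most $2$. Consider the $\K$-valued functions
\[
G_j=\sum_i\ol{\alpha_{ij}x_i}\,\zeta_i\qand H_i=\sum_j\alpha_{ij}y_j\,\xi_j.
\]
They satisfy $\sum_j|G_j|^2\leq1$ and $\sum_i|H_i|^2\leq1$ pointwise. By \eqref{Eq:split},
\[
\Sigma=\sum_j\int\Bigl\langle\sum_n\ol{S_nw_j}\,C_n\xi_j,G_j\Bigr\rangle\,d|\mu|+\sum_i\int\Bigl\langle\sum_n(T_nx_i)\,C_nH_i,\zeta_i\Bigr\rangle\,d\mu.
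\]
By \eqref{Eq:CAR} and \eqref{Eq:bessel}, the first sum has modulus at most
\[
\sum_j|\xi_j|\int\Bigl(\sum_n|S_nw_j|^2\Bigr)^{1/2}|G_j|\,d|\mu|\leq\sum_j|\xi_j|\,\|G_j\|_{L^2(|\mu|)}\leq1.
\]
The second is bounded in the same way by $\sum_i|\zeta_i|\,\|H_i\|_{L^2(|\mu|)}\leq1$.
\end{proof}

We are ready to prove Theorem \ref{T:B}.

\begin{theorem}\label{T:char}
Let $\A\subset\rC(X)$ be a uniform algebra. Then, $\A=\rC(X)$ if and only if any one of the following holds.
\begin{enumerate}[{\rm (1)}]
\item The algebra $\A^{**}$ has the similarity property.
\item The algebra $\ell^\infty(\A)$ has the similarity property.
\item There are $c>0$ and $\alpha<3$ such that $\|\pi\|_{\cb}\leq c\|\pi\|^\alpha$ for every representation $\pi$ of $\A$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\A=\rC(X)$, then all three algebras are commutative $\rC^*$-algebras, so their representations satisfy $\|\pi\|_{\cb}\leq\|\pi\|^2$. Assume now that $\A$ is proper. By Lemma \ref{L:kis}, there are $f_j$ and $\mu_j$ as in Lemma \ref{L:limit}.

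The bidual of $\A$ is the weak-$*$ closed subalgebra $\A^{\perp\perp}\subset\rC(X)^{**}$. It is not self-adjoint, because $\A^{\perp\perp}\cap\rC(X)=\A$. Thus, (1) fails by Corollary \ref{C:dual}.

The contraction $f=(f_j)\in\ell^\infty(\A)$ satisfies $\dist(\ol f,\ell^\infty(\A))=1$. Thus, (2) fails by Theorem \ref{T:criterion}.

Finally, assume that (3) holds. We may take $2\leq\alpha<3$, so $\A$ has length at most $2$, with some constant $\Lambda$. Fix $N$, and let $U_j$ be the map associated with $f_j$ and $\mu_j$ in Lemma \ref{L:paley}. The matrix $F_j=\sum_{n=1}^NC_n\otimes f_j^{2^n-1}$ has norm at most $\sqrt N$, so that $\|U_j^{(2^N)}(F_j)\|\leq2\Lambda\sqrt N$. On the other hand, Lemma \ref{L:limit} shows that
\[
\int\ol{f_j}^{\,2^k}f_j^{2^n-1}\,d\mu_j\longrightarrow\delta_{kn},
\]
whence $U_j^{(2^N)}(F_j)\to\sum_nC_n\otimes C_n$. By \eqref{Eq:CAR}, we obtain $N/2\leq2\Lambda\sqrt N$ for every $N$, which is absurd.
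\end{proof}

In particular, Cole's algebra has similarity degree at least three, and its bidual fails the similarity property. We do not know whether Cole's algebra itself fails it. The method of Section \ref{S:mart} cannot decide this: when every character is a peak point, every martingale of characters is constant.

\end{document}
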